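# Sharp mixing time and cutoff for random walk on wreath product graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the generalized lamplighter chain on $H\wr G$, built from a lazy reversible chain on $G$ and an ergodic reversible chain on $H$. We determine its total variation mixing time up to universal constants, uniformly in the precision and with no further hypothesis. For a regular base graph the answer is $t_{\rm cov}(G)+|G|\,t_{\rm mix}(H,1/|G|)$, which solves a problem of Komjáthy and Peres. We also bound the width of the mixing window. For a broad class of lamp chains, including every fixed one, it follows that cutoff occurs exactly when the relaxation time is negligible compared with the mixing time. For arbitrary lamp chains over growing regular graphs, the same condition is equivalent to pre-cutoff with ratio $2$, and this ratio is optimal.

*AMS subject classification:* 60J10.
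*Keywords:* wreath product, lamplighter walk, mixing time, relaxation time, cutoff.

## 1. Introduction

Let $G$ and $H$ be finite sets with at least two elements each, called the base and the lamp space. A state of the wreath product $H\wr G$ is a pair $(f,x)$, where $f\in H^G$ is a configuration of lamps and $x\in G$ is the position of a walker. Given transition matrices $P$ on $G$ and $Q$ on $H$, a step of the generalized lamplighter chain $X^\diamond_t=(F_t,X_t)$ has three parts:

1. the lamp at the current position $x$ makes a step of $Q$;
2. the walker moves to a site $y$ drawn from $P(x,\cdot)$;
3. the lamp at $y$ makes a step of $Q$.

If $y=x$, that lamp makes two steps, as in [13].

We assume throughout that $P$ is irreducible, reversible and lazy ($P(x,x)\ge 1/2$), and that $Q$ is irreducible, reversible and aperiodic. Their stationary distributions are $\pi$ and $\nu$, and $\pi_*=\min_x\pi(x)$. The chain $X^\diamond$ is reversible with respect to $\pi^\diamond=\nu^G\otimes\pi$. The main example of $P$ is lazy random walk on a connected graph, which need not be regular.

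### 1.1. Main Results

For an ergodic chain, let $d(t)$ be the total variation distance to stationarity at time $t$, maximized over initial states. Put $t_{\rm mix}(\varepsilon)=\min\{t:d(t)\le\varepsilon\}$ and $t_{\rm mix}=t_{\rm mix}(1/4)$. The relaxation time is $t_{\rm rel}=1/(1-\lambda_*)$, where $\lambda_*$ is the largest modulus of an eigenvalue other than $1$. For the base chain, let $\tau_y$ be the hitting time of $y$, let $\tau_{\rm cov}=\max_y\tau_y$, and set
$$
t_{\rm hit}(G)=\max_{x,y}\mathbf E_x\tau_y,\qquad t_{\rm cov}(G)=\max_x\mathbf E_x\tau_{\rm cov}.
$$
The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to universal constant factors.

For lazy random walk on a regular graph and lazy $Q$, Komjáthy and Peres [13] proved
$$
\begin{aligned}
t_{\rm mix}(H\wr G)&\gtrsim t_{\rm cov}(G)+t_{\rm rel}(H)|G|\log|G|+|G|\,t_{\rm mix}(H),\\
t_{\rm mix}(H\wr G)&\lesssim t_{\rm cov}(G)+|G|\,t_{\rm mix}(H,1/|G|).
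\end{aligned}\tag{1.1}
$$
They showed that the upper bound is sharp when the lamp chain has a strong stationary time with halting states. In [14] they pose the problem of finding a general formula. Our formula involves the quantity
$$
t_{\rm lamp}(\varepsilon)=\min\Big\{t\in[0,\infty):\ \sum_{v\in G}d_H\big(\lfloor t\pi(v)\rfloor\big)\le\varepsilon\Big\},
$$
which equals $|G|\,t_{\rm mix}(H,\varepsilon/|G|)$ when $\pi$ is uniform.

**Theorem 1.1.** *Uniformly over $0<\varepsilon\le1/4$,*
$$
t_{\rm mix}(H\wr G,\varepsilon)\asymp t_{\rm cov}(G)+t_{\rm hit}(G)\log\frac1\varepsilon+t_{\rm lamp}(\varepsilon).\tag{1.2}
$$
*In particular, if $\pi$ is uniform and $|G|\ge3$, then*
$$
t_{\rm mix}(H\wr G)\asymp t_{\rm cov}(G)+|G|\,t_{\rm mix}(H,1/|G|).\tag{1.3}
$$

Letting $\varepsilon\to0$ extends the relaxation time estimate of [13] to irregular bases.

**Theorem 1.2.** $\quad t_{\rm rel}(H\wr G)\asymp t_{\rm hit}(G)+t_{\rm rel}(H)/\pi_*$.

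Komjáthy and Peres also ask which properties of $G$ and $H$ produce cutoff. A sequence of chains has *cutoff* if $t_{\rm mix}(\varepsilon)/t_{\rm mix}(1-\varepsilon)\to1$ for every $\varepsilon\in(0,1/4]$. It has *pre-cutoff* if the upper limit of this ratio is bounded uniformly in $\varepsilon$. It satisfies the *product condition* if $t_{\rm rel}=o(t_{\rm mix})$. We need one more parameter of the lamp chain.

**Definition 1.3.** The maximal correlation of two random variables $Y,Y'$ is the supremum of ${\rm Cov}(\phi(Y),\phi'(Y'))$ over functions for which both variances are at most $1$. Let $Z$ be the chain with matrix $Q$. Let $\varrho(k)$ be the supremum, over initial states and over $\ell\ge0$, of the maximal correlation of $Z_\ell$ and $Z_{\ell+k}$. The *decorrelation time* is
$$
t_{\rm dec}(H,\varepsilon)=\min\{k:\varrho(k)\le\varepsilon\},\qquad t_{\rm dec}(H)=t_{\rm dec}(H,1/2).
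$$

One always has $t_{\rm rel}(H)\lesssim t_{\rm dec}(H)\lesssim t_{\rm mix}(H)$; see Lemma 3.5.

**Theorem 1.4.** *There is a universal constant $C$ such that, for $0<\varepsilon\le1/4$,*
$$
t_{\rm mix}(H\wr G,\varepsilon)-t_{\rm mix}(H\wr G,1-\varepsilon)\le\frac{t_{\rm dec}(H,\varepsilon^2)}{2\pi_*}+\frac{C}{\varepsilon^2}\sqrt{t_{\rm rel}(H\wr G)\,t_{\rm mix}(H\wr G,\varepsilon)}.\tag{1.4}
$$

**Corollary 1.5.** *Consider a sequence of chains on $H_n\wr G_n$.*

*(a) If $t_{\rm dec}(H_n)=O(t_{\rm rel}(H_n))$, then cutoff is equivalent to the product condition.*

*(b) Suppose that the base chains have uniform stationary distributions and $|G_n|\to\infty$. For arbitrary lamp chains, the following are equivalent:*

1. *$t_{\rm hit}(G_n)=o\big(t_{\rm cov}(G_n)+|G_n|\,t_{\rm mix}(H_n,1/|G_n|)\big)$;*
2. *the product condition holds;*
3. *$\limsup_n t_{\rm mix}(H_n\wr G_n,\varepsilon)/t_{\rm mix}(H_n\wr G_n,1-\varepsilon)\le2$ for all $\varepsilon\in(0,1/4]$;*
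4. *there is pre-cutoff.*

*If moreover $|G_n|\,t_{\rm dec}(H_n)=o(t_{\rm mix}(H_n\wr G_n))$, these conditions are equivalent to cutoff.*

**Remark 1.6.** Part (a) applies whenever $t_{\rm mix}(H_n)=O(t_{\rm rel}(H_n))$. This covers every fixed lamp chain, and lazy walks on cycles and complete graphs of any size. Tensor powers of $Q$ have the same $\varrho$ as $Q$ by [23], so it also applies to the continuous-time walk on $\mathbb Z_m^d$ observed at integer times, for arbitrary $m$ and $d$.

For lazy walks on regular base graphs, the last hypothesis in (b) holds as soon as $t_{\rm mix}(H_n)=o(t_{\rm rel}(H_n)\log|G_n|)$. This follows from (1.3), from (3.2) below, and from Feige's bound $t_{\rm cov}(G)\gtrsim|G|\log|G|$ [9].

**Remark 1.7.** Section 7 shows that the ratio $2$ in (b) and the factor $1/2$ in (1.4) are optimal. It also shows that the lower bound in (1.1) can be too small by a factor $\log|G|$, and that Theorem 1.1 fails if either reversibility assumption is dropped.

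### 1.2. Previous Work

For two-state lamps that are randomized at each visit, Häggström and Jonasson [12] treated cycles and complete graphs. Peres and Revelle [19] related the relaxation and mixing times to the hitting and cover times of the base; see also [16, Chapter 19]. Cutoff for such lamps was studied over several families of bases in [19, 17, 6, 7]. Larger lamp spaces appear in the work of Fill and Schoolfield [10]. The closest predecessor of this paper is [13], from which we take the use of blanket times for upper bounds and of separation distance for lower bounds.

For product chains, Lacoin [15] proved pre-cutoff with ratio $2$ and showed that cutoff can fail. Our example for the ratio $2$ adapts his construction. His proof, like the work of Chen and Kumagai [5], uses the behavior of Hellinger distance under products. That does not directly give lower bounds here, because the law of the lamps is a mixture of product measures.

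We borrow several other ideas. Basu, Hermon and Peres [4] introduced Starr's maximal inequality into the study of mixing times. Aldous [1, 2] proved concentration of cover times and of hitting times for increasing processes; Lemmas 3.2 and 6.3 develop his monotonicity method. Deducing cutoff from concentration on a logarithmic scale is in the spirit of Salez [21], and Pedrotti and Salez [18] use $L^2$ estimates relative to a non-stationary law. Section 6 also uses the iteration of Rubio de Francia [20], the martingale John–Nirenberg argument [11], and the tensorization of maximal correlation [23].

### 1.3. Outline

Sections 2 and 3 contain notation and preliminary lemmas. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5. Section 6 proves Theorem 1.4 and Corollary 1.5. Section 7 gives the examples, and Section 8 lists what remains open.

## 2. Notations

A superscript $\diamond$ refers to the chain on $H\wr G$. The parameters $t_{\rm hit}$ and $t_{\rm cov}$ always belong to $G$, and $\lambda$ is the value of $\lambda_*$ for $Q$. The letters $c,C$ denote positive universal constants. We use $\mathbb N=\{0,1,\dots\}$ and $0^0=1$.

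Let $e_v$ be the unit vector of $\mathbb N^G$ at $v$. The visits to each site and the steps of each lamp are counted by
$$
N(t)=\sum_{i=0}^{t-1}e_{X_i},\qquad L(t)=\sum_{i=0}^{t-1}(e_{X_i}+e_{X_{i+1}}).
$$
Let $Q_v$ be the kernel on $H^G$ that applies $Q$ at coordinate $v$. These kernels commute, and for $\ell\in\mathbb N^G$ we write $Q^\ell=\prod_vQ_v^{\ell_v}$. Given $F_0=f$ and the whole path $X$ of the walker, the lamps evolve independently and $F_t$ has law $Q^{L(t)}(f,\cdot)$.

## 3. Preliminaries

The facts (3.1)–(3.4) are standard; see [3, 16]. The separation distance $s(t)$ is the least number such that, from every initial state, the law at time $t$ dominates $1-s(t)$ times the stationary law. Every ergodic reversible chain satisfies
$$
d(t+u)\le2d(t)d(u),\qquad d(t)\le s(t),\qquad s(2t)\le4d(t),\tag{3.1}
$$
$$
\lim_{t\to\infty}d(t)^{1/t}=\lambda_*,\qquad t_{\rm mix}(\varepsilon)\ge(t_{\rm rel}-1)\log\frac1{2\varepsilon}.\tag{3.2}
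$$
Let $\mathcal E(u)=\langle u,(I-P)u\rangle_\pi$ be the Dirichlet form of the base. Then
$$
t_{\rm mix}(G)\le2t_{\rm hit}+1,\qquad t_{\rm hit}\le2\max_y\mathbf E_\pi\tau_y,\qquad (u(x)-u(y))^2\le2t_{\rm hit}\,\mathcal E(u).\tag{3.3}
$$
The last inequality comes from the variational formula for commute times. With $\tau_v^+=\min\{t\ge1:X_t=v\}$, we also have
$$
\mathbf E_v\tau_v^+=\frac1{\pi(v)},\qquad \mathbf E_v(\tau_v^+)^2=\frac{2\mathbf E_\pi\tau_v+1}{\pi(v)},\qquad \mathbf E_xN_v(t)\le\pi(v)(t+t_{\rm hit}).\tag{3.4}
$$
The third bound is the occupation identity for the walk started at $v$ and stopped at its first visit to $v$ from time $t$ on. By laziness, the first identity gives $1/\pi_*\le1+t_{\rm hit}/2$. Hence
$$
2\le1/\pi_*\le t_{\rm hit}.\tag{3.5}
$$

Let $\tau_{\rm bl}$ be the first time $t\ge1$ by which every $v$ has been visited at least $t\pi(v)/2$ times.

**Theorem 3.1** (Ding, Lee and Peres [8, Theorem 1.9]). *Every finite irreducible reversible chain satisfies $\max_x\mathbf E_x\tau_{\rm bl}\le Ct_{\rm cov}$.*

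We need a version with a prescribed number of visits and an exponential tail.

**Lemma 3.2.** *For $m>0$, let $T_m=\min\{t:N_v(t)\ge m\pi(v)\text{ for all }v\}$. For all $x\in G$ and $\delta\in(0,1)$,*
$$
\mathbf P_x\big[T_m>C(t_{\rm cov}+m+t_{\rm hit}\log(1/\delta))\big]\le\delta.
$$

*Proof.* We first bound the mean. Choose $z$ with $\mathbf E_z\tau_{\rm cov}=t_{\rm cov}$. The Markov property gives
$$
t_{\rm cov}\le t_{\rm cov}/2+t_{\rm cov}\,\mathbf P_z[\tau_{\rm cov}>t_{\rm cov}/2],
$$
so this probability is at least $1/2$.

Split the walk into rounds. In each round it travels to $z$, runs for a fresh blanket time, and takes one more step. Given the past, a round has expected length at most $Ct_{\rm cov}$. Since $\tau_{\rm bl}\ge\tau_{\rm cov}$, with conditional probability at least $1/2$ the round contains at least $t_{\rm cov}\pi(v)/4$ visits to every $v$. We need $\lceil4m/t_{\rm cov}\rceil$ such rounds, so
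$$
\max_x\mathbf E_xT_m\le C(t_{\rm cov}+m).\tag{3.6}
$$

Now define
$$
U(\ell,x)=\mathbf E_x\min\{t:\ell+N(t)\ge m\pi\},\qquad \underline U(\ell)=\min_xU(\ell,x).
$$
Both functions are nonincreasing in $\ell$. Waiting until the walk hits a minimizing vertex shows that $\underline U\le U\le\underline U+t_{\rm hit}$. Before the target is reached, $U(\ell,x)=1+\sum_yP(x,y)U(\ell+e_x,y)$. Therefore $\underline U(N(t))$ drops by at most $1+t_{\rm hit}\le2t_{\rm hit}$ in one step.

Say that a time $t<T_m$ belongs to stage $j$ if $\lfloor\underline U(N(t))/t_{\rm hit}\rfloor=j$. The stages occur in decreasing order. By (3.6), there are at most $J=C(t_{\rm cov}+m)/t_{\rm hit}$ of them.

During stage $j$ we have $U\le(j+2)t_{\rm hit}$, and on leaving it we have $U\ge(j-2)t_{\rm hit}$. By the strong Markov property, the expected time to leave the stage is at most $4t_{\rm hit}$, from every state in it. Its duration is thus dominated, given the past, by $\lceil8t_{\rm hit}\rceil$ times a geometric variable with parameter $1/2$. It follows that $\mathbf E_x\exp(cT_m/t_{\rm hit})\le2^J$, and Markov's inequality completes the proof. ∎

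We turn to the lamp chain.

**Theorem 3.3** (Starr [22]; see also [4, Section 2]). *For every $u:H\to\mathbb R$,*
$$
\Big\|\sup_{k\ge0}|Q^{2k}u|\Big\|_{L^2(\nu)}\le2\|u\|_{L^2(\nu)}.
$$

The next lemma replaces halting states. It provides a single nonnegative function that detects an unmixed lamp at all times up to $m$.

**Lemma 3.4.** *For all $m,r\in\mathbb N$ there are $h\in H$ and $g:H\to[0,1]$ such that*
$$
\nu(g)\le2\lambda^r\qquad\text{and}\qquad Q^\ell g(h)\ge d_H(m+r)\quad\text{for all }0\le\ell\le m.
$$

*Proof.* Choose $h$ and $A\subset H$ so that $u=\mathbf 1_A-\nu(A)$ satisfies $Q^{m+r}u(h)=d_H(m+r)$. Put $g=\sup_{k\ge r}|Q^ku|$. Since $\|u\|_2\le1/2$, Theorem 3.3 gives
$$
\nu(g)\le\|g\|_2\le2\|Q^ru\|_2+2\|Q^{r+1}u\|_2\le2\lambda^r.
$$
For $\ell\le m$ we have $g\ge Q^{m+r-\ell}u$. Applying $Q^\ell$ gives the second claim. ∎

**Lemma 3.5.** *The function $\varrho$ is nonincreasing and submultiplicative, and*
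$$
\lambda^k\le\varrho(k)\le\sqrt{2d_H(k)}.
$$
*Consequently, $t_{\rm rel}(H)\lesssim t_{\rm dec}(H)\le2t_{\rm mix}(H)$ and $t_{\rm dec}(H,\varepsilon)\le\lceil\log_2(1/\varepsilon)\rceil\,t_{\rm dec}(H)$.*

*Proof.* Let $A$ be the conditional expectation operator from $L^2(Z_{\ell+k})$ to $L^2(Z_\ell)$. The maximal correlation $\rho$ is the norm of $A$ on centered functions. The Markov property then gives submultiplicativity, and monotonicity follows because $\varrho\le1$. For the lower bound, test with an eigenfunction and let $\ell\to\infty$.

If $\rho>0$, then $\rho^2$ is an eigenvalue of $AA^*$ with a nonconstant eigenfunction. The operator $A^*$ is a Markov kernel, so it does not increase the oscillation of a function. The operator $A$ is given by $Q^k$, so it multiplies the oscillation by at most $2d_H(k)$. Thus $\rho^2\le2d_H(k)$. The consequences follow using (3.1) and $\varrho(0)=1$. ∎

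## 4. Mixing time bounds

Fix $0<\varepsilon\le1/4$.

### 4.1. Proof of the upper bound of Theorem 1.1

Let $m=4t_{\rm lamp}(\varepsilon)$. By (3.1),
$$
\sum_vd_H(\lfloor m\pi(v)\rfloor)\le\varepsilon/8.
$$
On the event $T_m\le t$ we have $L_v(t)\ge m\pi(v)$ for all $v$. The conditional law of $F_t$ given $X$ is then within $\varepsilon/8$ of $\nu^G$. Comparing the law of $X_t^\diamond$ with $\nu^G\otimes P^t(x,\cdot)$ gives
$$
d^\diamond(t)\le\max_x\mathbf P_x[T_m>t]+\varepsilon/8+d_G(t).
$$
By Lemma 3.2, (3.1) and (3.3), this is at most $\varepsilon$ once $t\ge C(t_{\rm cov}+m+t_{\rm hit}\log(1/\varepsilon))$. ∎

### 4.2. Proof of the lower bound of Theorem 1.1

The following inequality is used for each of the three terms.

**Lemma 4.1.** *For every $x$ and $t$,*
$$
\mathbf E_x\prod_{v\in G}\big(1-\lambda^{L_v(t)}\big)\ge1-s^\diamond(t).
$$

*Proof.* Take an eigenfunction $\psi$ of $Q$ with eigenvalue $\omega\lambda$, where $\omega\in\{-1,1\}$. Normalize it so that $\psi(h)=\max|\psi|=1$ for some $h$. The function
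$$
\varphi(f,y)=\prod_v\Big(1-\omega^{\mathbf 1\{v=x\}+\mathbf 1\{v=y\}}\psi(f_v)\Big)
$$
is nonnegative and has $\pi^\diamond$-mean $1$. Hence $\mathbf E\varphi(X_t^\diamond)\ge1-s^\diamond(t)$ from every initial state.

Start the walker at $x$ and every lamp at $h$. The parity of $L_v(t)$ is that of $\mathbf 1\{v=x\}+\mathbf 1\{v=X_t\}$. Therefore $\mathbf E[\varphi(X^\diamond_t)\mid X]=\prod_v(1-\lambda^{L_v(t)})$. ∎

Set $t=18\,t^\diamond_{\rm mix}(\varepsilon)$ and $\delta=\varepsilon/64$. By (3.1), $d^\diamond(t)\le s^\diamond(t)\le\delta$.

*The cover time.* The product in Lemma 4.1 lies in $[0,1]$ and vanishes if $\tau_{\rm cov}>t$. Thus
$$
\max_x\mathbf P_x[\tau_{\rm cov}>t]\le\delta.\tag{4.1}
$$
Restarting every $t$ steps gives $t_{\rm cov}\le2t$.

*The hitting time.* By (3.3), some $y$ satisfies $\mathbf E_\pi\tau_y\ge t_{\rm hit}/2$. Let $\alpha$ be the spectral radius of $P$ restricted to $G\setminus\{y\}$. Laziness gives $\alpha\ge1/2$. The restriction is self-adjoint, so $\mathbf P_\pi[\tau_y>j]\le\alpha^j$, and summing over $j$ gives $1-\alpha\le2/t_{\rm hit}$. The spectral radius of a nonnegative matrix is at most its largest row sum, so (4.1) yields
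$$
\delta\ge\max_x\mathbf P_x[\tau_y>t]\ge\alpha^t\ge e^{-2(1-\alpha)t}\ge e^{-4t/t_{\rm hit}}.
$$
Hence $t_{\rm hit}\log(1/\varepsilon)\le4t$.

*The lamps.* Let $m_v=\lfloor4t\pi(v)\rfloor$ and $I_v=\mathbf 1\{L_v(t)\le m_v\}$. Since $\mathbf E_\pi L_v(t)=2t\pi(v)$, we have $\mathbf E_\pi I_v\ge1/2$. For any numbers $a_v\ge0$, concavity of $1-e^{-z}$ on $[0,\sum_v a_v]$ gives
$$
\mathbf E_\pi\Big[1-e^{-\sum_va_vI_v}\Big]\ge\frac12\Big(1-e^{-\sum_va_v}\Big)\ge\frac14\min\Big\{1,\sum_va_v\Big\}.\tag{4.2}
$$
For $a_v=\lambda^{m_v}$, the left side is at most $\delta$ by Lemma 4.1. Therefore $\sum_v\lambda^{m_v}\le4\delta$.

For each $v$, take $h_v$ and $g_v$ from Lemma 3.4 with $m=r=m_v$. The function
$$
\varphi(f)=1-\prod_v(1-g_v(f_v))
$$
takes values in $[0,1]$. Its stationary mean is at most $2\sum_v\lambda^{m_v}\le8\delta$.

Start the lamps at $(h_v)_v$ and the walker from $\pi$. Conditional independence of the lamps gives
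$$
\mathbf E[\varphi(F_t)\mid X]\ge1-\exp\Big(-\sum_vd_H(2m_v)I_v\Big).
$$
On the other hand, $\mathbf E\varphi(F_t)\le8\delta+d^\diamond(t)\le9\delta$. By (4.2),
$$
\sum_vd_H(2m_v)\le36\delta\le\varepsilon,
$$
so $t_{\rm lamp}(\varepsilon)\le8t$. This proves (1.2).

For $|G|\ge3$, (3.1) gives $t_{\rm mix}(H,1/(4|G|))\le5\,t_{\rm mix}(H,1/|G|)$. Together with $t_{\rm hit}\le t_{\rm cov}$, this proves (1.3). ∎

## 5. Relaxation time bounds

*Proof of Theorem 1.2.* By (3.2), every ergodic reversible chain satisfies
$$
\lim_{\varepsilon\to0}\frac{t_{\rm mix}(\varepsilon)}{\log(1/\varepsilon)}=\frac1{\log(1/\lambda_*)}\in[t_{\rm rel}-1,\ t_{\rm rel}],
$$
where the limit is $0$ if $\lambda_*=0$. The definition of $t_{\rm lamp}$ gives
$$
t_{\rm mix}(H,\varepsilon)\le\pi_*\,t_{\rm lamp}(\varepsilon)\le t_{\rm mix}(H,\varepsilon/|G|).
$$
Dividing (1.2) by $\log(1/\varepsilon)$ and letting $\varepsilon\to0$, we obtain
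$$
\frac1{\log(1/\lambda_*^\diamond)}\asymp t_{\rm hit}+\frac1{\pi_*\log(1/\lambda)}.
$$
Passing to relaxation times adds at most $1$ on the left and $1/\pi_*$ on the right. Both are absorbed by $t_{\rm hit}$, in view of (3.5). ∎

## 6. Cutoff window bounds

If the chain is not mixed at some time, we construct a function $\Phi$ of the lamps that is small in equilibrium but has large mean at earlier times. Its conditional mean given the walker's path is almost decreasing in the visit counts. We show that this forces a time average of the conditional mean to be concentrated. The decorrelation time then controls the remaining randomness, that of the lamps.

Fix a vertex $o\in G$ and set
$$
\theta=\lceil\max\{t_{\rm hit},t^\diamond_{\rm rel}\}\rceil,\qquad\beta=e^{-1/\theta}.
$$
By Theorem 1.2, $\theta\asymp t^\diamond_{\rm rel}$. By (3.5), $\theta\pi_*\ge1$ and $\theta\ge2$. In particular, both $\beta$ and $\theta(1-\beta)$ are at least $1/2$.

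For $u:G\to\mathbb R$, put $\|u\|_\theta^2=\|u\|_{L^2(\pi)}^2+\theta\mathcal E(u)$. Some vertex satisfies $|u(y)|\le\|u\|_{L^2(\pi)}$, so (3.3) implies
$$
\max_x|u(x)|\le\|u\|_{L^2(\pi)}+\sqrt{2\theta\mathcal E(u)}\le\sqrt3\,\|u\|_\theta.\tag{6.1}
$$
For functions on $H^G$, the norm $\|\cdot\|_2$ is that of $L^2(\nu^G)$.

### 6.1. A maximal inequality

Define finite measures on $\mathbb N^G$ and positivity preserving operators on $L^2(\nu^G)$ by
$$
\gamma_{x,y}(\ell)=\frac1{\theta\pi(y)}\sum_{j\ge0}\beta^j\,\mathbf P_x[N(j)=\ell,\ X_j=y],\qquad K_x=\sum_\ell\gamma_{x,o}(\ell)\,Q^{2\ell}.
$$
The measure $\sum_zP(x,z)\gamma_{z,y}$ is a sum over paths from $x$ to $y$ that records only their interior visits. Reversing the paths shows that it is symmetric in $x$ and $y$. Laziness therefore gives
$$
\gamma_{o,x}\le2\sum_zP(o,z)\gamma_{z,x}=2\sum_zP(x,z)\gamma_{z,o}.\tag{6.2}
$$

**Lemma 6.1.** *We have $K_x1\le6$ and $\|\max_x|K_xg|\|_2\le6\|g\|_2$. Moreover, every $g\ge0$ has a majorant $\widehat g\ge g$ with*
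$$
\|\widehat g\|_2\le2\|g\|_2,\qquad K_x\widehat g\le12\,\widehat g\quad\text{for all }x.
$$

*Proof.* Products of eigenfunctions of $Q$ form an orthonormal basis $(\psi_i)$ of $L^2(\nu^G)$. Fix $i$ and write $Q_v^2\psi_i=a(v)\psi_i$, where $0\le a(v)\le1$. Then $K_x\psi_i=\chi_i(x)\psi_i$, with
$$
\chi_i(x)=\frac1{\theta\pi(o)}\sum_{j\ge0}\beta^j\,\mathbf E_x\Big[\prod_{k<j}a(X_k);\ X_j=o\Big]\ge0.
$$
Conditioning on the first step gives $\chi_i\le\mathbf 1_o/(\theta\pi(o))+\beta P\chi_i$. Taking the inner product with $\theta\chi_i$ and using (6.1), we get
$$
\tfrac12\|\chi_i\|_\theta^2\le\theta\langle\chi_i,(I-\beta P)\chi_i\rangle_\pi\le\chi_i(o)\le\sqrt3\,\|\chi_i\|_\theta.
$$
Thus $\|\chi_i\|^2_\theta\le12$ and $\max_x\chi_i(x)\le6$. In particular, $K_x1\le6$.

For $g=\sum_ic_i\psi_i$, apply (6.1) separately at each $f\in H^G$. Orthonormality then gives
$$
\big\|\max_x|K_xg|\big\|_2^2\le3\int\Big\|\sum_ic_i\psi_i(f)\chi_i\Big\|_\theta^2\,\nu^G(df)=3\sum_ic_i^2\|\chi_i\|_\theta^2\le36\|g\|_2^2.
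$$

Finally, let $\mathcal Mg=\max_xK_xg$ for $g\ge0$, and put $\widehat g=\sum_{k\ge0}12^{-k}\mathcal M^kg$. The norm bound follows from the estimate just proved. The pointwise bound follows from $K_x\mathcal M^kg\le\mathcal M^{k+1}g$. ∎

### 6.2. A test function

For $u\ge1$, let $F_u^-$ be the lamp configuration during step $u$, just before the update at the arrival site $X_u$.

**Lemma 6.2.** *Suppose that, from the initial state $\xi$, the law of $X_t^\diamond$ is at distance more than $\varepsilon$ from $\pi^\diamond$. For every integer $\Lambda\ge2$ there is $\Phi:H^G\to[0,\Lambda]$ such that*

1. *$\nu^G(\Phi)\le2$;*
2. *$K_xe^\Phi\le12e^\Phi$ for all $x$;*
3. *$\mathbf E_\xi\Phi(F_u^-)\ge\varepsilon\Lambda$ for $1\le u\le t-\Lambda\theta$.*

*Proof.* Let $D$ be the kernel on $H\wr G$ that updates the lamp at the walker's position. It is a self-adjoint contraction of $L^2(\pi^\diamond)$, and $P^\diamond=DPD$, where $P$ acts on the position. Since $P$ is lazy, $P^\diamond$ is positive semidefinite. For any function $\varphi$ on $H\wr G$,
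$$
\langle D\varphi,(I-P)D\varphi\rangle=\|D\varphi\|^2-\langle\varphi,P^\diamond\varphi\rangle\le\langle\varphi,(I-P^\diamond)\varphi\rangle.
$$
Applying (6.1) at each lamp configuration, we obtain
$$
\big\|\max_x|D\varphi(\cdot,x)|\big\|_2^2\le3\big\langle\varphi,\,(I+\theta(I-P^\diamond))\varphi\big\rangle.\tag{6.3}
$$

Choose a set $A$ so that the functions $\varphi_j=(P^\diamond)^j(\mathbf 1_A-\pi^\diamond(A))$ satisfy $\varphi_t(\xi)>\varepsilon$. On centered functions, the eigenvalues of $P^\diamond$ have the form $1-z/\theta$ with $1\le z\le\theta$. As $\|\varphi_0\|\le1/2$, inequality (6.3) gives, for $j\ge2\theta$,
$$
\big\|\max_x|D(\varphi_j-\varphi_{j+1})(\cdot,x)|\big\|_2\le\frac{\sqrt3}{2\theta}\max_{z\ge1}z\sqrt{1+z}\,e^{-zj/\theta}=\frac{\sqrt6}{2\theta}\beta^j.
$$
Since $\varphi_j\to0$, summing over $j\ge\Lambda\theta$ shows that
$$
g=\sup_{j\ge\Lambda\theta}\max_x|D\varphi_j(\cdot,x)|
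$$
satisfies $\|g\|_2\le3e^{-\Lambda}$. Also $0\le g\le1$. Define
$$
\Phi=\min\{\Lambda,\ \log(1+e^\Lambda\widehat g)\}.
$$
Jensen's inequality gives $\nu^G(\Phi)\le\log7<2$. Property 2 follows by applying Lemma 6.1 to each term of $e^\Phi=\min\{e^\Lambda,1+e^\Lambda\widehat g\}$.

By convexity, $e^{\Lambda g}\le1+e^\Lambda g$, so $\Phi\ge\Lambda g$. For $1\le u\le t-\Lambda\theta$,
$$
\mathbf E_\xi\, g(F_u^-)\ge\mathbf E_\xi\, D\varphi_{t-u}(F_u^-,X_u)=\varphi_t(\xi)>\varepsilon,
$$
which proves property 3. ∎

### 6.3. Concentration over the path of the walker

**Lemma 6.3.** *Let $\Lambda\ge1$ be an integer, and let $\Psi:\mathbb N^G\to[0,\Lambda]$ satisfy*
$$
\sum_{\ell'}\gamma_{x,o}(\ell')\,e^{\Psi(\ell+\ell')-\Psi(\ell)}\le12\qquad\text{for all }x,\ell.\tag{6.4}
$$
*Let $I\subset[0,t)$ be an interval of $\Lambda\theta$ integers. For any initial distribution of $X$,*
$$
W=\frac1{\Lambda\theta}\sum_{u\in I}\Psi(N(u))\qquad\text{satisfies}\qquad{\rm Var}\,W\le Ct/\theta.
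$$

*Proof. Step 1: almost monotonicity.* Given the path, mark each time $i$ independently with probability $1/(\theta\pi(X_i))$. Let $\mathcal F_k$ be generated by the positions and marks up to time $k$. Let $\sigma_y\ge0$ be the first marked visit to $y$. By (3.4),
$$
\mathbf E_x\sigma_y=\mathbf E_x\tau_y+\frac{\theta\pi(y)-1}{\pi(y)}\le2\theta.
$$
The definition of the marks gives $\mathbf E_x[\beta^{\sigma_y};N(\sigma_y)=\ell']\le\gamma_{x,y}(\ell')$. If $o\in\{x,y\}$, then (6.2) and (6.4) imply
$$
\mathbf E_x\exp\big(\Psi(\ell+N(\sigma_y))-\Psi(\ell)-\sigma_y/\theta\big)\le24.
$$
Using $z_+\le e^{z-a}+a$ for $a\ge0$, we conclude that
$$
\mathbf E_x\big(\Psi(\ell+N(\sigma_y))-\Psi(\ell)\big)_+\le26\qquad\text{whenever }o\in\{x,y\}.\tag{6.5}
$$

*Step 2: the Doob martingale.* Put $w_u=\mathbf 1_I(u)/(\Lambda\theta)$ and
$$
U_k(\ell,x)=\sum_{j\ge0}w_{k+j}\,\mathbf E_x\Psi(\ell+N(j)).
$$
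Replacing $k$ by $k+1$ adds at most one term and removes at most one, so $|U_{k+1}-U_k|\le1/\theta$. For fixed $k$ and $y$, the function $U_k(\cdot,y)$ is a combination of translates of $\Psi$, with nonnegative weights of total at most $1$. Hence (6.5) also holds for $U_k(\cdot,y)$.

Fix $k,\ell,x$. Under $\mathbf P_x$, the process
$$
Y_j=\sum_{i<j}w_{k+i}\Psi(\ell+N(i))+U_{k+j}(\ell+N(j),X_j)-U_k(\ell,x)
$$
is a bounded martingale started at $0$. If $o\in\{x,y\}$, then
$$
Y_{\sigma_y}\le R+U_k(\ell,y)-U_k(\ell,x),
$$
where
$$
R=2\sigma_y/\theta+\big(U_k(\ell+N(\sigma_y),y)-U_k(\ell,y)\big)_+,\qquad\mathbf E_xR\le30.
$$
Apply optional stopping to the walk from $x$ to $o$ and to the walk from $o$ to $x$. This gives
$$
|U_k(\ell,x)-U_k(\ell,o)|\le30,\qquad\text{and then}\qquad\mathbf E_x|Y_{\sigma_o}|=2\,\mathbf E_x(Y_{\sigma_o})_+\le120.\tag{6.6}
$$

Now let
$$
M_k=\mathbf E[W\mid\mathcal F_k]=\sum_{u<k}w_u\Psi(N(u))+U_k(N(k),X_k).
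$$
The vector $N(k+1)$ is $\mathcal F_k$-measurable. So the first bound in (6.6) gives $|M_{k+1}-M_k|\le60$, and also $|M_0-\mathbf EW|\le60$.

For a finite stopping time $\zeta$, let $\zeta^+$ be the first marked visit to $o$ strictly after $\zeta$. Take one step, and apply the second bound in (6.6) before revealing the new mark. This yields
$$
\mathbf E\big[\,|M_{\zeta^+}-M_\zeta|\ \big|\ \mathcal F_\zeta\big]\le180.\tag{6.7}
$$

*Step 3: second moments.* Let $\zeta_0=0$ and $\zeta_{i+1}=\zeta_i^+$. By (6.7) and Doob's inequality, from any stopping time $\zeta$, the conditional probability that $M$ moves by at least $360$ by time $\zeta^+$ is at most $1/2$. The overshoot is at most $60$. Iterating gives
$$
\mathbf P\big[\,|M_{\zeta_{i+1}}-M_{\zeta_i}|>420j\ \big|\ \mathcal F_{\zeta_i}\big]\le2^{-j}.
$$
These increments therefore have conditional second moments at most $C$. They are orthogonal, and they vanish when $\zeta_i\ge t$. By (3.4),
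$$
{\rm Var}\,W\le C+C\sum_{i\ge0}\mathbf P[\zeta_i<t]\le C+C\Big(1+\frac{\mathbf EN_o(t)}{\theta\pi(o)}\Big)\le C\Big(1+\frac t\theta\Big).
$$
Since $t\ge\theta$, the lemma follows. ∎

### 6.4. Proof of Theorem 1.4

Write $k=t_{\rm dec}(H,\varepsilon^2)\ge1$ and $\kappa=k/(2\pi_*)$. We first show that the randomness of the lamps is forgotten after about $\kappa$ steps. No union bound over $G$ is needed.

**Lemma 6.4.** *There is a positive integer $j\le\kappa+C\varepsilon^{-2}\sqrt{\theta(\theta+\kappa)}$ with the following property. Start $X^\diamond$ from a fixed state, let $B\in[0,1]$ be a function of $X^\diamond_t$, and let $\Phi:H^G\to[0,\Lambda]$. Then, for every $u>t+j$,*
$$
\mathbf E\big|{\rm Cov}(B,\Phi(F_u^-)\mid X)\big|\le\varepsilon^2\Lambda/2.
$$

*Proof.* Consider the $\lceil k/2\rceil$-th visit to $v$ at positive times. Its time is the sum of $\tau_v^+$ and $\lceil k/2\rceil-1$ independent return times. The variable $\tau_v^+$ has geometric tails on the scale $\theta$. By (3.4), from any starting point the sum has mean at most $2\theta+\kappa$ and variance at most $C\theta(\theta+\kappa)$. Chebyshev's inequality gives a $j$ as stated, such that the sum exceeds $j$ with probability at most $\varepsilon^4$.

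Let $\Delta_v$ be the number of steps of lamp $v$ between $F_t$ and $F_u^-$. Each visit to $v$ strictly between times $t$ and $u$ contributes two steps. Hence
$$
\mathbf E\big[\varrho(\Delta_v)^2\mid X_0,\dots,X_t\big]\le\varrho(k)^2+\varepsilon^4\le2\varepsilon^4.\tag{6.8}
$$

Given $X$, the coordinates of $F_t$ are independent. Write the Hoeffding decomposition
$$
B-\mathbf E[B\mid X]=\sum_{\emptyset\ne S\subset G}B_S,
$$
where $B_S$ depends only on the lamps in $S$ and is centered in each of them. The conditional norms $\|B_S\|$ depend only on $X_0,\dots,X_t$, and $\sum_S\|B_S\|^2\le1/4$.

Still given $X$, conditional expectation with respect to $F_u^-$ is a tensor product of one-lamp operators. The factor at $v$ preserves constants and means, and has norm at most $\varrho(\Delta_v)$ on centered functions. The images of the $B_S$ are therefore orthogonal. Fixing one vertex $v(S)$ in each $S$, we get
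$$
{\rm Var}\big(\mathbf E[B\mid F_u^-,X]\ \big|\ X\big)\le\sum_S\|B_S\|^2\,\varrho(\Delta_{v(S)})^2.
$$
By (6.8), the right side has mean at most $\varepsilon^4/2$. Since ${\rm Var}(\Phi(F_u^-)\mid X)\le\Lambda^2/4$, the Cauchy–Schwarz inequality finishes the proof. ∎

*Proof of Theorem 1.4.* We may assume $\kappa\le t^\diamond_{\rm mix}(\varepsilon)$, since otherwise (1.4) is trivial. By (3.2), we also have $\theta\lesssim t^\diamond_{\rm mix}(\varepsilon)$. With $j$ from Lemma 6.4, set
$$
t_1=t^\diamond_{\rm mix}(1-\varepsilon),\qquad t_2=t^\diamond_{\rm mix}(\varepsilon)-1,\qquad\Lambda=\Big\lfloor\frac{t_2-t_1-j}{2\theta}\Big\rfloor.
$$
Then $t_2-t_1\le j+2\theta(\Lambda+1)$. It suffices to show that if $\Lambda\ge2$, then
$$
\Lambda\le C\varepsilon^{-2}\sqrt{t_2/\theta}.\tag{6.9}
$$

Start from a state $\xi=(f,x_0)$ whose distance to stationarity at time $t_2$ exceeds $\varepsilon$. Take $\Phi$ from Lemma 6.2 with $t=t_2$, and define
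$$
W=\frac1{\Lambda\theta}\sum_{u=t_1+j+1}^{t_1+j+\Lambda\theta}\mathbf E[\Phi(F_u^-)\mid X].
$$
Every $u$ in this sum is at most $t_2-\Lambda\theta$, so $\mathbf EW\ge\varepsilon\Lambda$.

Let $\mu=Q_{x_0}(f,\cdot)$ and $\Psi(\ell)=\mu Q^{2\ell}\Phi$. Then $\mathbf E[\Phi(F_u^-)\mid X]=\Psi(N'(u-1))$, where $N'$ counts the visits of the shifted walk $(X_{i+1})_{i\ge0}$. By Jensen's inequality,
$$
e^{\Psi(\ell+\ell')-\Psi(\ell)}\le\int e^{-\Phi}\,\big(Q^{2\ell'}e^\Phi\big)\ d(\mu Q^{2\ell}).
$$
Thus property 2 of $\Phi$ implies (6.4), and Lemma 6.3 gives ${\rm Var}\,W\le Ct_2/\theta$.

Let $p$ be the law of $X^\diamond_{t_1}$, and put
$$
B=\min\Big\{1,\frac{\pi^\diamond(X^\diamond_{t_1})}{p(X^\diamond_{t_1})}\Big\},\qquad\overline B=\mathbf E[B\mid X].
$$
Then $\mathbf E\overline B=1-\|p-\pi^\diamond\|_{\rm TV}\ge\varepsilon$. The law of $X^\diamond_{t_1}$ weighted by $B$ is dominated by $\pi^\diamond$. In the stationary chain, $F_u^-$ has law $\nu^G$. The Markov property therefore gives
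$$
\mathbf E[B\,\Phi(F_u^-)]\le\nu^G(\Phi)\le2\qquad\text{for }u>t_1.
$$
Combining this with Lemma 6.4 and averaging over $u$, we find
$$
2+\frac{\varepsilon^2\Lambda}2\ \ge\ \mathbf E[\overline BW]\ \ge\ \mathbf E\overline B\cdot\mathbf EW-\sqrt{{\rm Var}\,W}\ \ge\ \varepsilon^2\Lambda-C\sqrt{t_2/\theta}.
$$
Since $t_2\ge\theta$, this proves (6.9). ∎

### 6.5. Proof of Corollary 1.5

We omit the index $n$. Theorem 1.1 and (3.2) give $t^\diamond_{\rm mix}(\varepsilon)\gtrsim t^\diamond_{\rm rel}\log(1/\varepsilon)$, while $t^\diamond_{\rm mix}(1-\varepsilon)\le t^\diamond_{\rm mix}$. So pre-cutoff, and in particular cutoff, always implies the product condition.

Conversely, under the product condition the second term in (1.4) is $o(t^\diamond_{\rm mix}(\varepsilon))$. By Lemma 3.5, the first term is also negligible if $t_{\rm dec}(H)/\pi_*=o(t^\diamond_{\rm mix})$. In (a), this follows from Theorem 1.2. In the last assertion of (b), it is assumed. It remains to prove the equivalence of conditions 1–4 in (b).

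Condition 2 implies condition 1 by Theorems 1.1 and 1.2. Suppose that condition 1 holds. Then $|G|\le t_{\rm hit}=o(t^\diamond_{\rm mix})$. Also, by (3.2),
$$
|G|(t_{\rm rel}(H)-1)\log(2|G|)\le t_{\rm lamp}(1/4)\lesssim t^\diamond_{\rm mix}.
$$
Theorem 1.2 now gives condition 2. Clearly 3 implies 4, and we have seen that 4 implies 2.

Finally, assume condition 2. Fix $\varepsilon\le1/4$ and $\delta\in(0,1)$, and set
$$
k=t_{\rm dec}(H,\varepsilon^2),\qquad\eta=\frac{\varepsilon^4}2,\qquad r=\Big\lceil t_{\rm rel}(H)\log\frac4{\delta\eta}\Big\rceil,\qquad m=k-1-r.
$$
We claim that, for large $n$,
$$
t^\diamond_{\rm mix}(1-\varepsilon)\ge(1-\delta)|G|m/2.\tag{6.10}
$$
We may assume $m\ge1$. Lemma 3.5 gives $d_H(k-1)>\eta$. Lemma 3.4 then provides $h$ and $g$ with $\nu(g)\le\delta\eta/2$ and $Q^\ell g(h)\ge\eta$ for all $\ell\le m$.

Start all lamps at $h$, and let $t=\lfloor(1-\delta)|G|m/2\rfloor$. Since $\sum_vL_v(t)=2t$, at least $\delta|G|$ lamps have made at most $m$ steps. Given $X$, the average of $g$ over the lamps of $F_t$ thus has mean at least $\delta\eta$ and variance at most $1/|G|$. In equilibrium, this average has mean at most $\delta\eta/2$ and the same bound on its variance. Chebyshev's inequality gives $d^\diamond(t)\to1$, which proves (6.10).

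Since $|G|(r+1)=O(t^\diamond_{\rm rel})=o(t^\diamond_{\rm mix})$, substituting (6.10) into (1.4) yields
$$
(1-o(1))\,t^\diamond_{\rm mix}(\varepsilon)\le\Big(1+\frac1{1-\delta}\Big)t^\diamond_{\rm mix}(1-\varepsilon).
$$
Letting $\delta\to0$ gives condition 3. ∎

## 7. Examples

In this section $\pi$ is uniform and $n=|G|\ge3$. We use a family of lamp chains modeled on Lacoin's example [15].

Fix integers $m\ge2$ and $J\ge1$, and let $p\in(0,1)$. On $H=\{0,\dots,Jm\}$, take the reversible walk with the following conductances:

- $R^i$ on the edge $\{i,i+1\}$, for $0\le i<Jm$;
- $R^{im}(1-p)/p$ on the edge $\{im,Jm\}$, for $1\le i<J$;
- $R^{Jm}$ on a loop at $Jm$.

As $R\to\infty$, the matrix $Q$ converges to a matrix $Q_\infty$ for which $Jm$ is absorbing. The limit chain moves from $i$ to $i+1$, except that at $m,2m,\dots,(J-1)m$ it jumps to $Jm$ with probability $1-p$.

Moreover, $\nu\to\delta_{Jm}$. Since $Q_\infty$ is triangular with only one nonzero diagonal entry, $t_{\rm rel}(H)\to1$. Total variation distances at fixed times, on $H$ and on $H\wr G$, converge to those for $Q_\infty$. In each example, $R$ is chosen last and sufficiently large.

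**Example 7.1 (The lower bound in (1.1) is not sharp).** Take $p=1/2$, $J=n$ and $m\ge t_{\rm cov}$. Then $t_{\rm mix}(H)\asymp m$ and $t_{\rm mix}(H,1/n)\asymp m\log n$. The lower bound in (1.1) has order $nm$, whereas (1.3) gives $t^\diamond_{\rm mix}\asymp nm\log n$. Replacing $Q$ by $(I+Q)/2$ changes none of these orders.

**Example 7.2 (The ratio $2$ is attained).** Take $J=2$ and $p=1/n$. Fix $G$ and $a>0$, let $t=\lfloor anm/2\rfloor$, and send $m\to\infty$. By the ergodic theorem, $L_v(t)/m\to a$ for every $v$. For the lamp matrix $Q_\infty$, it follows that
$$
d^\diamond(t)\longrightarrow
\begin{cases}
1,&a<1,\\
1-(1-1/n)^n,&1<a<2,\\
0,&a>2.
\end{cases}
$$
The middle value lies between $1/2$ and $3/4$. Along any sequence of bases with $n\to\infty$, we can therefore choose $m$ and then $R$ so that the product condition holds and, for every $\varepsilon\le1/5$,
$$
t^\diamond_{\rm mix}(1-\varepsilon)\sim nm/2,\qquad t^\diamond_{\rm mix}(\varepsilon)\sim nm.
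$$
Thus the product condition alone does not imply cutoff. Also $d_H(m+1)\le2/n$, so Lemma 3.5 gives $t_{\rm dec}(H,\varepsilon^2)\le m+1$ for large $n$. Hence (1.4) is asymptotically an equality.

**Example 7.3 (A nonreversible base).** Let $G=\mathbb Z_n$, with $P(x,x+1)=1/n$ and $P(x,x)=1-1/n$. Take $J=1$ and $m=n$. The right side of (1.3) is then $O(n^2)$.

Fix an integer $K$. With probability tending to $1$, the walker makes at most $2K$ sojourns at each vertex by time $Kn^2$. The sojourn lengths are independent geometric variables of mean $n$. At each vertex, the first $2K$ of them sum to less than $n/2$ with probability bounded away from $0$ as $n\to\infty$.

So with probability tending to $1$, some lamp has made fewer than $n$ steps. If it started at $0$, it has not reached the state $n$, whereas in equilibrium all lamps are at $n$ with probability close to $1$. Therefore $t^\diamond_{\rm mix}/n^2\to\infty$.

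**Example 7.4 (A nonreversible lamp chain).** Let $H=\mathbb Z_3$. A step of $Q$ adds $1$ with probability $1-\delta$, and otherwise resamples uniformly. For fixed $G$ and small $\delta$, the right side of (1.3) has order $\delta^{-1}n\log n$.

For $\delta=0$, the chain on $H\wr G$ is irreducible, because holding at $v$ adds $2$ to lamp $v$. It has period $3$, and its cyclic classes are indexed by the sum of the lamps. After some time $t_0=t_0(G)$, it is within $1/8$ of $\pi^\diamond$ conditioned on its current class.

For $\delta>0$, a resampling occurs in the first $\lceil2/\delta\rceil$ steps with probability at least $1-e^{-4}$, and this makes the sum uniform. After $t_0$ more steps, the distance to $\pi^\diamond$ is at most $e^{-4}+1/8+2\delta t_0$. Hence $t^\diamond_{\rm mix}\le3/\delta$ for small $\delta$, and (1.3) fails by a factor of order $n\log n$.

## 8. Further directions

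Corollary 1.5 does not identify the leading constant of the cutoff time. It also leaves cutoff undecided when the product condition holds but $t_{\rm dec}(H)/\pi_*$ has the same order as $t_{\rm mix}(H\wr G)$. Example 7.2 shows that a criterion in this regime must be sensitive to lamp events of probability about $1/|G|$.

The lamp chain in Example 7.4 is nearly periodic. We do not know whether (1.3) holds for lazy nonreversible lamp chains when the base is lazy random walk on a regular graph.

## References

[1] D. Aldous. Threshold limits for cover times. *J. Theoret. Probab.* 4 (1991).

[2] D. Aldous. Weak concentration for first passage percolation times on graphs and general increasing set-valued processes. arXiv:1604.06418.

[3] D. Aldous and J. Fill. *Reversible Markov Chains and Random Walks on Graphs.* Unfinished monograph, 2002.

[4] R. Basu, J. Hermon and Y. Peres. Characterization of cutoff for reversible Markov chains. *Ann. Probab.* 45 (2017). arXiv:1409.3250.

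[5] G.-Y. Chen and T. Kumagai. Cutoffs for product chains. arXiv:1701.06665.

[6] A. Dembo, J. Ding, J. Miller and Y. Peres. Cut-off for lamplighter chains on tori: dimension interpolation and phase transition. arXiv:1312.4522.

[7] A. Dembo, T. Kumagai and C. Nakamura. Cutoff for lamplighter chains on fractals. arXiv:1711.02788.

[8] J. Ding, J. R. Lee and Y. Peres. Cover times, blanket times, and majorizing measures. *Ann. of Math.* 175 (2012). arXiv:1004.4371.

[9] U. Feige. A tight lower bound on the cover time for random walks on graphs. *Random Structures Algorithms* 6 (1995).

[10] J. A. Fill and C. H. Schoolfield, Jr. Mixing times for Markov chains on wreath products and related homogeneous spaces. *Electron. J. Probab.* 6 (2001).

[11] A. M. Garsia. *Martingale Inequalities: Seminar Notes on Recent Progress.* Benjamin, 1973.

[12] O. Häggström and J. Jonasson. Rates of convergence for lamplighter processes. *Stochastic Process. Appl.* 67 (1997).

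[13] J. Komjáthy and Y. Peres. Mixing and relaxation time for random walk on wreath product graphs. arXiv:1208.5930.

[14] J. Komjáthy and Y. Peres. Topics in Markov chains: mixing and escape rate. arXiv:1506.04850.

[15] H. Lacoin. A product chain without cutoff. arXiv:1407.1754.

[16] D. A. Levin, Y. Peres and E. L. Wilmer. *Markov Chains and Mixing Times.* American Mathematical Society, 2009.

[17] J. Miller and Y. Peres. Uniformity of the uncovered set of random walk and cutoff for lamplighter chains. *Ann. Probab.* 40 (2012).

[18] F. Pedrotti and J. Salez. The local product condition implies cutoff. arXiv:2607.05345.

[19] Y. Peres and D. Revelle. Mixing times for random walks on finite lamplighter groups. *Electron. J. Probab.* 9 (2004).

[20] J. L. Rubio de Francia. Factorization theory and $A_p$ weights. *Amer. J. Math.* 106 (1984).

[21] J. Salez. Cutoff for non-negatively curved Markov chains. *J. Eur. Math. Soc.* 26 (2024).

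[22] N. Starr. Operator limit theorems. *Trans. Amer. Math. Soc.* 121 (1966).

[23] H. S. Witsenhausen. On sequences of pairs of dependent random variables. *SIAM J. Appl. Math.* 28 (1975).
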